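\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\O{\mathcal{O}}
\def\rk{\mathop{\mathrm{rk}}\nolimits}
\def\eps{\varepsilon}
\def\til#1{\widetilde{#1}}
\def\pf{\par\smallskip\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}\textbf{\thepara}\ }
\newcommand{\sectioning}[1]{\par\bigskip\refstepcounter{section}%
  \textbf{\thesection. #1}\par\nobreak\medskip}

\begin{document}

{\footnotesize\noindent Running head: Division-ample sets and units
\hfill Claude. Autonomous unpublished manuscript

\noindent Math.\ Subj.\ Class.\ (2020): 03B25, 11U05, 11R27}

\vspace{2cm}

\begin{center}
{\Large Division-ample sets without elliptic curves}
\end{center}

\begin{quote}
{\small\textbf{Abstract.}
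Cornelissen, Pheidas and Zahidi deduced the undecidability of Hilbert's Tenth
Problem over a ring of integers from the existence of a division-ample set and
an elliptic curve of rank one. We give a short proof in which Dirichlet's unit
theorem does the work of the curve, so that only the division-ample set is
needed.}
\end{quote}

\bigskip

\textbf{Introduction.}

\medskip

Write $\O_K$ for the ring of integers of a number field $K$, and $N$ for the
norm from $K$ to $\Q$. A subset of $\O_K$ is \textsl{diophantine} if it is a
projection of the solution set of finitely many polynomial equations over
$\O_K$. By the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Davis}, no algorithm decides which polynomial equations over $\Z$ are
solvable in $\Z$. If $\Z$ is diophantine in $\O_K$, the same follows for
$\O_K$: Hilbert's Tenth Problem over $\O_K$ is undecidable.

Cornelissen, Pheidas and Zahidi \cite{CPZ} reached this conclusion from two
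hypotheses, which generalize those of Poonen \cite{Po02}: that some elliptic
curve over $K$ has rank one over $K$, and that $\O_K$ has a division-ample
subset. We prove their theorem using only the second.

\medskip

\textbf{Theorem.} \ \textsl{If $\O_K$ has a division-ample subset, then $\Z$ is
diophantine in $\O_K$. In particular, Hilbert's Tenth Problem over $\O_K$ is
undecidable.}

\medskip

\noindent Here, following \cite{CPZ}, $A\subseteq\O_K$ is
\textsl{division-ample} when it has these properties:

$\diamond$ \textsf{(diophantineness)} $A$ is diophantine;

$\diamond$ \textsf{(divisibility-density)} each non-zero element of $\O_K$ has
a non-zero multiple in $A$;\footnote{The words ``non-zero'' are implicit in
\cite{CPZ}, where the proof takes the multiple in $A-\{0\}$.}

$\diamond$ \textsf{(norm-boundedness)} for some fixed integer $\ell>0$, each
$a\in A$ has a divisor $\til a\in\Z$ with $|N(a)|\le|\til a|^\ell$.

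\medskip

The next statement is not needed for the theorem. It covers the division-ample
sets that \cite{CPZ} obtains from abelian varieties.

\medskip

\textbf{Proposition.} \ \textsl{Let $D\subseteq\Q$ be infinite, and suppose
that the pairs $(x,y)\in\O_K^2$ with $y\neq0$ and $x/y\in D$ form a diophantine
set. Then $\O_K$ has a division-ample subset.}

\medskip

The proof in \cite{CPZ} relies on the Mordell--Weil theorem, formal groups, the
Kodaira--N\'eron theorem, the primitive divisor theorem of Cheon and Hahn
\cite{CH}, and finiteness of the class number. A related criterion, which
assumes an abelian variety of stable positive rank, is due to Mazur, Rubin and
Shlapentokh \cite{MRS1}. Its shortest proof known to us, by Poonen \cite{Po25},
approximates integers by means of $p$-adic analysis on that variety. Today $\Z$
is known to be diophantine in every $\O_K$, by Koymans and Pagano \cite{KP} and
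by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. They combine such a
criterion with descent, prime values of linear forms, and Denef's theorem on
totally real fields \cite{Denef}. So what is new here is the proof. It uses
none of these results, and the deepest input to our definition of $\Z$ is
Dirichlet's unit theorem.

The idea is as follows. Let $\xi$ have degree $d$, and ask for units
$\eps_i\equiv1+\xi^i\tau \pmod{\tau^2}$, $0\le i<d$, in a group of rank $d-1$.
A multiplicative relation among these units gives a linear relation among
$1,\xi,\dots,\xi^{d-1}$ modulo $\tau$. This is impossible if $\tau$ has a large
divisor in $\Z$, which a division-ample set can guarantee.

Such congruences go back to the use of Pell equations by Robinson and Davis
(see \cite{Davis}). The closest precedent is another paper of Mazur, Rubin and
Shlapentokh \cite[\S\S2--3]{MRS2}. It combines the same congruences with the
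fact that the unit rank is smaller than the degree, and obtains a definition of
$\Z$ with a \emph{universal} quantifier over units. We add two things that make
the definition existential: a bound that lets a single modulus suffice (Lemma
\ref{vdm}), and a way to confine the units to the right field (\ref{sound}).
Controlling the size of $\xi$ through a product of its translates is an idea of
Denef and Lipshitz \cite{DL}.

\sectioning{Lemmas on number fields}

Put $\O=\O_K$ and $n=[K:\Q]$, and let $s$ be the number of subfields of $K$.
Since $s$ is finite, we can fix a square root $\delta$ of a negative integer
with $\delta\notin K$. Let $B$ be the ring of integers of $K(\delta)$.
Divisibility and congruences are meant among algebraic integers, so they do not
depend on the ambient field. A polynomial in $\Z[X]$ is \textsl{primitive} if
its coefficients have greatest common divisor $1$.

The first lemma is standard (see \cite{DL} and \cite[\S2]{Po25}).

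\para\label{dio}\textbf{Lemma.} \ \textsl{In a diophantine definition over
$\O$, one may also use coefficients in $B$ and auxiliary unknowns ranging over
$B$ or over $B-\{0\}$.}

\pf An element $\tau\in B$ is non-zero exactly when it divides $(2y-1)(3y-1)$
for some $y\in B$. Indeed, this product never vanishes. It has a root modulo
each power of a non-zero prime ideal, and hence modulo each $\tau\ne0$ by the
Chinese remainder theorem. Now write each unknown in $B$ as a combination of a
$\Z$-basis of $B$ with unknown coefficients in $\O$, expand each equation in
the $K$-basis $1,\delta$, and clear denominators. \qed

\medskip

For $\xi\in\O$, set
\[
F(\xi)=\prod_{j=0}^{n}(2\xi-2j-1),\qquad H(\xi)=|N(F(\xi))|.
\]
No factor is zero, because $\frac12\notin\O$. Thus $H(\xi)\ge1$.

\para\label{size}\textbf{Lemma.} \ \textsl{Any two conjugates of $\xi\in\O$ in
$\C$ are at distance at most $H(\xi)$.}

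\pf Let $\sigma$ run over the $n$ embeddings $K\hookrightarrow\C$. The $n+1$
open discs of radius $1$ centred at $1,3,\dots,2n+1$ are disjoint, so one of
them contains no $\sigma(2\xi)$. The corresponding factor $\theta$ of $F(\xi)$
has $|\sigma(\theta)|\ge1$ for all $\sigma$. Therefore
$|\sigma(\theta)|\le|N(\theta)|\le H(\xi)$ for all $\sigma$. Finally,
$\sigma(\xi)-\sigma'(\xi)=\frac12(\sigma(\theta)-\sigma'(\theta))$. \qed

\para\label{vdm}\textbf{Lemma.} \ \textsl{Let $\xi\in\O$ have degree $d$ over
$\Q$, and let $g\in\Z[X]$ be primitive of degree less than $d$. If $m\in\Z$
divides $g(\xi)$, then $|m|\le H(\xi)^{n^2}$.}

\pf Write $g=\sum_{i<d}c_iX^i$, and let $\xi_1,\dots,\xi_d$ be the conjugates
of $\xi$. Since $m$ is rational, it divides $\sum_i c_i\xi_j^i$ for every $j$.
By Cramer's rule it divides every $c_iV$, where
\[
V=\det(\xi_j^i)=\prod_{i<j}(\xi_j-\xi_i).
\]
As $g$ is primitive, $m\mid V$. Since $V^2$ is a non-zero rational integer,
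this gives $|m|\le|V|$, and $|V|\le H(\xi)^{n^2}$ by Lemma \ref{size}. \qed

\sectioning{Lemmas on units}

Let $k$ be a subfield of $K$ of degree $d\ge2$, and let $U_k$ be the unit group
of the ring of integers of $k(\delta)$. This field is totally imaginary of
degree $2d$. By Dirichlet's theorem, $U_k$ is therefore finitely generated of
rank $d-1$.

For $x,y,\tau\in B$ we have
$(1+x\tau)(1+y\tau)\equiv1+(x+y)\tau\pmod{\tau^2}$. So for units $\eps_i$ of
$B$, elements $x_i\in B$ and exponents $c_i\in\Z$ of either sign,
\[
\eps_i\equiv1+x_i\tau\ \text{ for all } i\quad\Longrightarrow\quad
\prod_i\eps_i^{c_i}\equiv1+\Big(\sum_i c_ix_i\Big)\tau, \tag{$*$}
\]
all congruences being modulo $\tau^2$.

\para\label{exist}\textbf{Lemma.} \ \textsl{Let $\xi\in\Z$ and $a\in\O-\{0\}$.
There are a non-zero $\tau\in aB$ and $\eps_0,\dots,\eps_{d-1}\in U_k$ with
$\eps_i\equiv1+\xi^i\tau\pmod{\tau^2}$ for all $i$.}

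\pf The group $U_k$ is infinite and $B/aB$ is finite, so some $\eps\ne1$ in
$U_k$ is congruent to $1$ modulo $a$. Take $\tau=\eps-1$ and
$\eps_i=\eps^{\xi^i}$ (where $\xi^0=1$), and apply $(*)$. \qed

\para\label{rel}\textbf{Lemma.} \ \textsl{Let $\xi\in\O$, let $\tau\in3B$ be
non-zero, and suppose that $\eps_0,\dots,\eps_{d-1}\in U_k$ satisfy
$\eps_i\equiv1+\xi^i\tau\pmod{\tau^2}$ for all $i$. Then $\tau\mid g(\xi)$ for
some primitive $g\in\Z[X]$ of degree less than $d$.}

\pf Modulo roots of unity, $U_k$ is free of rank $d-1$. Hence there are
integers $c_0,\dots,c_{d-1}$ with greatest common divisor $1$ such that
$\zeta=\prod\eps_i^{c_i}$ is a root of unity. Put $g=\sum c_iX^i$. By $(*)$,
\[
\zeta\equiv1+g(\xi)\tau\pmod{\tau^2}.
\]
In particular $(\zeta-1)/3$ is an algebraic integer. Its conjugates have
absolute value at most $\frac23$, so its norm is $0$ and $\zeta=1$. Thus
$\tau^2\mid g(\xi)\tau$, and we cancel $\tau$. \qed

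\sectioning{Proof of the main theorem}

Let $A$ be division-ample, with exponent $\ell$. We shrink $\O$ to $\Z$ by
removing the generators of one subfield at a time.

Suppose that $S$ is diophantine and $\Z\subsetneq S\subseteq\O$. Among the
fields $\Q(\xi)$ with $\xi\in S$, let $k$ be maximal for inclusion. Its degree
$d$ is at least $2$. We shall construct a diophantine set $S'$ with
$\Z\subseteq S'\subseteq S$ that contains no generator of $k$. This proves the
theorem: starting from $S=\O$, we arrive at $\Z$ after fewer than $s$ steps.

Fix a $\Z$-basis $\omega_1,\dots,\omega_{2d}$ of the ring of integers of
$k(\delta)$. Below, $0\le i<d$ and $1\le j\le2d$, and $\eps_i$ abbreviates
$\sum_j z_{ij}\omega_j$. Define $S'$ to be the set of $\xi\in S$ for which
there exist $a\in A$, $\tau\in B-\{0\}$ and $z_{ij}\in\O$ such that, for all
$i$ and $j$,
\[
\left\{\begin{array}{cl}
(1) & \xi+tz_{ij}\in S \quad\text{for } t=0,1,\dots,s,\\[2pt]
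(2) & \eps_i\mid1,\\[2pt]
(3) & \eps_i\equiv1+\xi^i\tau\pmod{\tau^2},\\[2pt]
(4) & 3F(\xi)^{\ell n^2}\mid a \quad\text{and}\quad a\mid\tau.
\end{array}\right.
\]

\para\textbf{Every rational integer lies in $S'$.} \ Let $\xi\in\Z$.
Divisibility-density provides a non-zero $a\in A$ divisible by
$3F(\xi)^{\ell n^2}$. Lemma \ref{exist} then provides $\tau\neq0$ and
$\eps_i\in U_k$ such that (2), (3) and (4) hold. Take for $z_{ij}\in\Z$ the
coordinates of $\eps_i$ in the basis $(\omega_j)$. Then (1) holds because
$\Z\subseteq S$.

\para\label{sound}\textbf{No generator of $k$ lies in $S'$.} \ Suppose that
$\xi\in S'$ and $\Q(\xi)=k$. Let $z$ be one of the $z_{ij}$. We argue as in the
proof of the primitive element theorem. Two of the $s+1$ fields $\Q(\xi+tz)$
coincide, and their common value contains $z$ and $\xi$, hence $k$. By (1) this
field is generated by an element of $S$, so it equals $k$ by maximality. Thus
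all $z_{ij}$ lie in $k$, and (2) shows that $\eps_i\in U_k$.

By (3) and (4), Lemma \ref{rel} applies: $\tau\mid g(\xi)$ for a primitive $g$
of degree less than $d$. The integer $\til a$ given by norm-boundedness divides
$a$, hence $\tau$, hence $g(\xi)$. So Lemma \ref{vdm} yields
\[
|N(a)|\le|\til a|^\ell\le H(\xi)^{\ell n^2}.
\]
But $a\ne0$, since it divides $\tau$. Therefore (4) yields
$|N(a)|\ge3^nH(\xi)^{\ell n^2}$, a contradiction.

\para\textbf{The set $S'$ is diophantine.} \ Its definition consists of
finitely many memberships in the diophantine sets $S$ and $A$, and finitely
many divisibilities between polynomials in the unknowns. Each divisibility is
an equation with one more unknown in $B$, so Lemma \ref{dio} applies. \qed

\sectioning{Proof of the proposition and discussion}

\para\textbf{Infinite sets of rational numbers.} \ Let $P$ be the set of pairs
$(x,y)\in\O^2$ with $y\ne0$, $x/y\in D$ and $x\O+y\O=\O$, and put
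\[
A=\{\,xy'-x'y \ :\ (x,y),(x',y')\in P\,\}-\{0\}.
\]
This set is diophantine. Let $w\in\O-\{0\}$. Since $D$ is infinite and
$\O/w\O$ is finite, two pairs in $P$ with different ratios are congruent modulo
$w$. They give a non-zero multiple of $w$ in $A$.

If $(x,y)\in P$ and $x/y=p/q$ in lowest terms, then $(x,y)=(\eta p,\eta q)$ for
some $\eta\in K$, and $\eta\O=x\O+y\O=\O$. So each $a\in A$ is a unit times a
rational integer $\til a$, and $|N(a)|=|\til a|^n$. \qed

\para\textbf{Abelian varieties.} \ Let $G$ be an abelian variety over $\Q$ with
$\rk G(K)=\rk G(\Q)>0$, and let $r$ be the index of $G(\Q)$ in $G(K)$. As
observed in \cite{CPZ} and \cite[\S4]{Po25}, $rG(K)$ is an infinite subset of
$G(\Q)$ that is diophantine over $\O$. Some ratio of projective coordinates
takes infinitely many values on it, and these values form a set $D$ as in the
proposition. Hence $\Z$ is diophantine in $\O$. This recovers the criterion of
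\cite{MRS1} for the extension $K/\Q$.

\medskip

\textbf{Remark.} \ The converse of the theorem is immediate: if $\Z$ is
diophantine in $\O$, then $\Z-\{0\}$ is division-ample. Our argument does not
construct a division-ample set for an arbitrary $K$. For that one still needs
results such as \cite{KP} or \cite{ABHS}.

\begin{small}
\def\refname{\normalsize References}
\end{small}

\end{document}
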